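\documentclass[12pt, twoside]{amsart}
\title{Differential operators and good minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gongyo and Lehmann: if a klt pair has numerical dimension zero along the general fiber of a fibration, then the existence of a good minimal model is decided by a klt pair on a model of the base. The proof rests on one criterion for good minimal models, which we obtain by differentiating sections.
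\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A fibration of a complex projective variety splits a question about its canonical divisor into one question on the fibers and another on the base. In the minimal model program, the question is whether the canonical divisor can be made semiample in the following sense.

\begin{defi}\label{gmm}
A $\QQ$-factorial projective kawamata log terminal (klt) pair $(X,\Delta)$ \emph{has a good minimal model} if finitely many $(K_X+\Delta)$-flips and divisorial contractions lead to a pair $(X',\Delta')$ with $K_{X'}+\Delta'$ semiample.
\end{defi}

Such a model exists when $K_X+\Delta$ is big \cite{BCHM}, and when its numerical dimension $\nu$ is zero \cite{N,D}. Gongyo and Lehmann \cite[Theorem 1.3]{GL} showed that if $\nu$ is zero along the fibers of a fibration, then only the base matters. We give a simpler proof of their theorem.

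\begin{thm}[=Corollary \ref{main result}]\label{main}
Let $(X,\Delta)$ be a $\QQ$-factorial projective klt pair, and let $f\colon X\to Z$ be a morphism with connected fibers onto a normal projective variety. Assume that $\nu((K_X+\Delta)|_F)=0$ for a general fiber $F$. Then some smooth projective birational model $Z'$ of $Z$ carries a klt pair $(Z',\Delta_{Z'})$ which has a good minimal model if and only if $(X,\Delta)$ has one. Moreover, for all sufficiently divisible $m>0$,
\[
H^0(X,m(K_X+\Delta))\cong H^0(Z',m(K_{Z'}+\Delta_{Z'})).
\]
\end{thm}

We say that an effective divisor, with complement $U$, has \emph{finite rank} if for every divisor $A$ the module $H^0(U,\OO_X(A))$ has finite rank over $H^0(U,\OO_X)$. This condition passes up and down fibrations for formal reasons, and it detects good minimal models.

\begin{thm}[=Theorem \ref{criterion}]\label{intro criterion}
A $\QQ$-factorial projective klt pair $(X,\Delta)$ has a good minimal model if and only if $K_X+\Delta$ is $\QQ$-linearly equivalent to an effective divisor of finite rank.
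\end{thm}

The main point is Lemma \ref{key}. If $D$ has finite rank, then the coordinates of a section of $mD+A$ in a fixed basis are computed by fixed differential operators, and these raise the order of a pole by a bounded amount. So twisting by $A$ removes only a bounded part of the asymptotic fixed divisor of $mD$. This forces the minimal model program to contract that divisor.

The proof in \cite{GL} runs a minimal model program along the general fiber, applies the formulas of \cite{FM} and \cite{A}, and compares $\sigma$-decompositions on $X$ and $Z'$. It concludes with Nakayama's characterization of abundance \cite[V.4.2]{N} and Lai's theorem \cite[Theorem 4.4]{Lai}. The shortest route we know in the later literature has three steps. One takes a good minimal model over $Z$ by \cite[Theorem 2.12]{HX}, applies Ambro's formula, and transfers good minimal models along the resulting fibration, either through abundance or through Zariski decompositions (\cite[III.5.17]{N} and \cite{BH}). Arguments of this kind appear in \cite[Proposition 4.1]{H1}, \cite{H2} and \cite[Proposition 3.2]{Lc}.

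We keep that outline, but quote none of the theorems behind its first and third steps. Both steps follow from Theorem \ref{intro criterion}, which we prove in full. As a result we do not work with $\sigma$-decompositions, degenerate divisors, positive numerical dimensions, or minimal models of fibers. Beyond textbook material we use three inputs, on all of which \cite{GL} also depends: the theorems of \cite{BCHM}, Nakayama's results on the case $\nu=0$, and Ambro's formula. They are stated in Section \ref{prelim}. (Their own proofs do involve \cite{FM} and $\sigma$-decompositions.)

The closest predecessor of Theorem \ref{intro criterion} is due to Birkar \cite[Theorem 1.3]{B}, who characterizes good minimal models by finite \emph{generation} of the graded modules $\bigoplus_m H^0(mD+A)$; see also \cite{DHP}. Finite rank is a priori weaker, and it can be checked on a fiber. Lemma \ref{invariance} adapts arguments from \cite{B}. That the asymptotic orders of vanishing of an abundant divisor are numerical is due to Lehmann \cite{Le}. In the proof of Theorem \ref{intro criterion}, the use of the canonical model as a base and the final comparison of two models are adapted from \cite[Theorem 4.4 and Proposition 2.5]{Lai}. Extracting coordinates by differentiation is the classical Wronskian method; we have not seen it applied to this problem.

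Section \ref{prelim} fixes notation and lists the results we quote. Section \ref{rank} studies divisors of finite rank. Section \ref{applications} proves Theorem \ref{intro criterion} and then Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\begin{conv}
Varieties are normal and projective over $\CC$, and divisors have rational coefficients. Cartier divisors are integral. A \emph{fibration} is a surjective morphism with connected fibers; it may be birational. For standard terminology we follow \cite{KM}.
\end{conv}

\subsection{Divisors}

We view sections as rational functions: for a divisor $G$ on $X$,
\[
H^0(G)=\{s\in\CC(X)^*\mid \dv(s)+G\geq 0\}\cup\{0\}.
\]
A semiample divisor $G$ is determined by the spaces $H^0(mG)$. Indeed, when $|mG|$ is free, the coefficient of a prime divisor $\Gamma$ in $mG$ is the maximum of $-\ord_\Gamma$ on $H^0(mG)\setminus\{0\}$.

Let $\varphi\colon X\dashrightarrow Y$ be a birational map of $\QQ$-factorial varieties which extracts no divisor, and let $p\colon V\to X$ and $q\colon V\to Y$ resolve it. The map is \emph{$G$-non-positive} if the $q$-exceptional divisor $p^*G-q^*\varphi_*G$ is effective. In that case $H^0(mG)=H^0(m\varphi_*G)$ for all $m\geq0$. Such divisors $G$ form a convex cone, stable under $\sim_\QQ$. A sequence of $(K_X+\Delta)$-flips and divisorial contractions is $(K_X+\Delta)$-non-positive.

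The stable base locus $\mathbf{B}(L)$ is the intersection of the supports of all effective divisors $G\sim_\QQ L$. The next fact is standard.

\begin{lem}\label{nadel}
On a smooth variety $W$ there is a Cartier divisor $B$ such that $\Bs|L+B|\subset\mathbf{B}(L)$ for every Cartier divisor $L$.
\end{lem}

\begin{proof}
Take $B=K_W+(\dim W+1)H$ with $H$ very ample. If $0\leq G\sim_\QQ L$, then $\OO_W(L+B)\otimes\mathcal{J}(G)$ is globally generated, by Nadel vanishing and Castelnuovo--Mumford regularity \cite[Section 9.4]{Laz}. The multiplier ideal $\mathcal{J}(G)$ is trivial outside $\Supp G$.
\end{proof}

\subsection{Log pairs}

Let $\mu\colon W\to X$ be a log resolution of a klt pair $(X,\Delta)$. We can write
\[
K_W+\Delta_W=\mu^*(K_X+\Delta)+E
\]
with $\Delta_W,E\geq0$ sharing no component. Then $E$ is exceptional and $(W,\Delta_W)$ is klt. We call this pair a \emph{log smooth model}.

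\begin{thm}[{\cite[Corollaries 1.1.2, 1.4.2 and 3.9.2]{BCHM}}]\label{bchm}
Let $(X,\Delta)$ be a $\QQ$-factorial klt pair.
\begin{enumerate}
\item The ring $\bigoplus_{m\geq0}H^0(m(K_X+\Delta))$ is finitely generated.
\item Suppose that $\Delta$ and $K_X+\Delta$ are big, and let $X\to T$ be a morphism. Then the $(K_X+\Delta)$-minimal model program with scaling over $T$ terminates, and the resulting log canonical divisor is semiample over $T$.
\end{enumerate}
\end{thm}

We will use the following familiar consequence.

\begin{lem}\label{scaling}
Let $(X,\Delta)$ be a $\QQ$-factorial klt pair with $K_X+\Delta$ pseudo-effective. Let $A\geq0$ be ample, with $(X,\Delta+A)$ klt and $K_X+\Delta+A$ nef, and let $0<t_0\leq1$. Then there are $t_1\in[0,t_0)$ and a sequence of $(K_X+\Delta)$-flips and divisorial contractions which gives a good minimal model of $(X,\Delta+tA)$ for every rational $t\in(t_1,t_0)$.
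\end{lem}

\begin{proof}
Run the $(K_X+\Delta)$-program with scaling of $A$. While the nef threshold is at least $t_0$, its steps are also steps of a $(K_X+\Delta+tA)$-program with scaling for each $t\in(0,t_0)$. By Theorem \ref{bchm} (2), we reach a first model where the threshold is some $t_1<t_0$. There the transform of $K_X+\Delta+tA$ is nef and big for $t\in(t_1,t_0)$, and the basepoint free theorem applies.
\end{proof}

\subsection{Fibers and bases}

For a pseudo-effective $\QQ$-Cartier divisor $L$, the \emph{numerical dimension} $\nu(L)$ is the largest integer $k$ such that
\[
\limsup_{m\to\infty}m^{-k}h^0(mL+A)>0
\]
for some ample Cartier divisor $A$. It enters our proof only through the following statement. (The second assertion is \cite[V.1.12]{N}, applied on a resolution.)

\begin{thm}[{\cite[V.4.9 and V.1.12]{N}}]\label{nakayama}
Let $(F,\Delta_F)$ be a klt pair with $\nu(K_F+\Delta_F)=0$. Then some positive multiple of $K_F+\Delta_F$ has a nonzero section. For each Cartier divisor $A$, the numbers $h^0(m(K_F+\Delta_F)+A)$, $m\geq0$, are bounded.
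\end{thm}

The pair on the base comes from Ambro's canonical bundle formula.

\begin{thm}[{\cite[Theorem 0.2]{A}}]\label{ambro}
Let $(X,\Delta)$ be a klt pair and $g\colon X\to T$ a fibration. If $K_X+\Delta\sim_\QQ g^*L$ for a $\QQ$-Cartier divisor $L$, then $L\sim_\QQ K_T+\Delta_T$ for some klt pair $(T,\Delta_T)$.
\end{thm}

\section{Divisors of finite rank}\label{rank}

In this section we define finite rank, check that it is invariant under pull-back, and show that it controls the sections of $mD+A$ uniformly in $m$.

\begin{defi}
Let $D\geq0$ and $A$ be divisors on $X$. Put
\[
M(D,A)=\bigcup_{m\geq0}H^0(mD+A),\qquad R(D)=M(D,0).
\]
These are the sections of $\OO_X(\lfloor A\rfloor)$ and of $\OO_X$ over $X\setminus\Supp D$. Let $Q(D)\subset\CC(X)$ be the fraction field of $R(D)$. We say that $D$ has \emph{finite rank} if, for every $A$, the $Q(D)$-span of $M(D,A)$ in $\CC(X)$ is finite dimensional. A $\QQ$-linear equivalence class $[L]$ has \emph{finite rank} if it contains an effective divisor of finite rank.
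\end{defi}

Every divisor is bounded above by a Cartier divisor, so it suffices to test Cartier divisors $A$. An effective ample divisor $D$ has finite rank, because its complement is affine and so $Q(D)=\CC(X)$.

\begin{lem}\label{invariance}
Let $g\colon X'\to X$ be a fibration and $E\geq0$ a divisor on $X'$. Assume either that $E=0$, or that $g$ is birational and $E$ is exceptional.
\begin{enumerate}
\item Let $D\geq0$ be $\QQ$-Cartier on $X$ and put $D'=g^*D+E$. Then $R(D')=R(D)$, and $D'$ has finite rank if and only if $D$ does.
\item Let $L$ be $\QQ$-Cartier on $X$. Then $[g^*L+E]$ has finite rank if and only if $[L]$ does.
\end{enumerate}
\end{lem}

\begin{proof}
For divisible $m$ we have $H^0(m(g^*L+E))=H^0(mL)$. So the effective members of $[g^*L+E]$ are the divisors $g^*D+E$ with $0\leq D\sim_\QQ L$, and (2) follows from (1). The same equality gives $R(D')=R(D)$.

If $D'$ has finite rank then so does $D$, since $M(D,A)\subset M(D',g^*A)$. For the converse, let $A'$ be Cartier on $X'$. If $g$ is birational, then $M(D',A')\subset M(D,g_*A')$. If $E=0$, embed the torsion-free coherent sheaf $g_*\OO_{X'}(A')$ in $\OO_X(A)^{\oplus r}$, with $A$ sufficiently ample. Taking sections over $X\setminus\Supp D$ gives an $R(D)$-linear injection $M(D',A')\to M(D,A)^{\oplus r}$.
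\end{proof}

\begin{cor}\label{easy}
The class of a semiample divisor has finite rank. If $\varphi$ is $L$-non-positive, then $[L]$ has finite rank if and only if $[\varphi_*L]$ does.
\end{cor}

\begin{proof}
A semiample class is the pull-back of an ample class by a fibration. For the second claim, apply Lemma \ref{invariance} to both maps from a common resolution.
\end{proof}

The following lemma is the heart of the paper.

\begin{lem}\label{key}
Let $D\geq0$ have finite rank, and let $A$ be a divisor. Then there are $e_1,\dots,e_k\in\CC(X)^*$ and an integer $c\geq0$ such that
\[
H^0(mD+A)\subset\sum_{i=1}^k e_i\,H^0((m+c)D)\qquad\text{for all }m\geq0.
\]
\end{lem}

\begin{proof}
Write $Q=Q(D)$, and let $v_1,\dots,v_k$ be a basis of the $Q$-span of $M(D,A)$.

We first express the coordinates in this basis by differential operators. The field $Q$ is algebraically closed in $\CC(X)$. Indeed, if $x$ is algebraic over $Q$, then $ax$ is integral over $R(D)$ for some nonzero $a\in R(D)$, and so $ax\in R(D)$ by normality. As the characteristic is zero, $Q$ is therefore exactly the set of functions killed by all $Q$-derivations of $\CC(X)$.

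Let $\mathcal{D}$ be the ring of operators on $\CC(X)$ generated by these derivations and by all multiplications. Then $\CC(X)$ is a simple $\mathcal{D}$-module. Its endomorphisms are the multiplications which commute with the derivations, so they form the field $Q$. Jacobson's density theorem \cite[XVII, \S3]{Lang} says that a ring acting on a simple module can take prescribed values on finitely many elements, provided they are independent over the endomorphism ring. Thus there are $\partial_i\in\mathcal{D}$ with $\partial_i(v_j)=\delta_{ij}$. These operators are $Q$-linear, so
\[
s=\sum_i\partial_i(s)\,v_i\quad\text{and}\quad\partial_i(s)\in Q\qquad\text{for all }s\in M(D,A).
\]

Next we bound the poles of the coordinates. We claim that for each $\partial\in\mathcal{D}$ and each divisor $G$ there is a divisor $G'$ with
\[
\partial\bigl(H^0(mD+G)\bigr)\subset H^0(mD+G')\qquad\text{for all }m\geq0.
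\]
This property of $\partial$ is stable under sums and compositions, and it is clear for multiplications. So let $\partial$ be a derivation, that is, a rational vector field, and let $\Pi$ be its divisor of poles. Let $\Gamma$ be a prime divisor, $z$ a uniformizer of $\OO_{X,\Gamma}$, and $p=\mult_\Gamma\Pi$. Then $z^p\partial$ preserves $\OO_{X,\Gamma}$, and by the Leibniz rule it lowers $\ord_\Gamma$ by at most one. Hence we may take $G'=G+\Pi+\Sigma$, where $\Sigma$ is the reduced divisor on $\Supp D\cup\Supp G$. By the claim there is a divisor $A'\geq0$, independent of $m$ and $i$, such that
\[
\partial_i(s)\in Q\cap H^0(mD+A')\qquad\text{for all }s\in H^0(mD+A).
\]

Finally we clear the poles outside $D$. Let $\Gamma$ be a component of $A'$ not contained in $\Supp D$. If no nonzero element of $R(D)$ vanishes on $\Gamma$, then $\ord_\Gamma$ is zero on $Q^*$, and $\partial_i(s)$ has no pole on $\Gamma$. Otherwise, choose a nonzero element of $R(D)$ vanishing on $\Gamma$ to order at least $\mult_\Gamma A'$. Let $u$ be the product of the chosen elements. Then $u\,\partial_i(s)$ has no pole outside $\Supp D$. Choose $c$ so that $cD\geq A'-\dv(u)$ along every component of $D$. Then $u\,\partial_i(s)\in H^0((m+c)D)$, and we take $e_i=v_i/u$.
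\end{proof}

\section{Applications to good minimal models}\label{applications}

We first prove the criterion. We then apply it to $K_X+\Delta$ plus the pull-back of an ample divisor in order to construct the pair on the base, and apply it again to compare the two pairs.

\subsection{Finite rank and the existence of good minimal models}

\begin{thm}\label{criterion}
A $\QQ$-factorial klt pair $(X,\Delta)$ has a good minimal model if and only if $[K_X+\Delta]$ has finite rank.
\end{thm}

\begin{proof}
The condition is necessary by Corollary \ref{easy}. Conversely, suppose that $K_X+\Delta\sim_\QQ D\geq0$, where $D$ has finite rank.

By Theorem \ref{bchm} (1), there is $d>0$ such that $dD$ is Cartier and its section ring is generated in degree one. Take a log smooth model $\mu\colon(W,\Delta_W)\to X$ which resolves the base ideal of $|dD|$. The divisor $D_W=\mu^*D+E\sim_\QQ K_W+\Delta_W$ has finite rank by Lemma \ref{invariance}. Separating the free and fixed parts, we get
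\[
D_W=P+N,\qquad P=h^*H,\qquad H^0(mD_W)=H^0(mP),
\]
where $N\geq0$, $h\colon W\to T$ is a fibration, and $H\geq0$ is ample on $T$. The last equality holds for divisible $m$, and hence for all $m\geq0$ by taking powers of sections. Choose a general ample divisor $A\geq0$ on $X$ such that $K_X+\Delta+A$ is nef and both $(X,\Delta+A)$ and $(W,\Delta_W+A_W)$ are klt, where $A_W=\mu^*A$.

We first find a rational number $\epsilon\in(0,1]$ such that
\begin{equation}\label{fixed}
\Supp N\subset\mathbf{B}(D_W+\epsilon A_W+\ell P)\qquad\text{for every integer }\ell\geq0.\tag{$*$}
\end{equation}
Let $B$ be as in Lemma \ref{nadel}, and fix an integer $r>0$ with $rA_W$ Cartier. By Lemma \ref{key} there is a divisor $C$ such that, for all $m\geq0$,
\[
H^0(mD_W+rA_W+B)\subset\sum_i e_i\,H^0((m+c)P)\subset H^0(mP+C).
\]
Fix an integer $b\geq r$ such that $bP$ and $bN$ are Cartier and
\[
G=bN+rA_W+B-C
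\]
has positive coefficient along every component of $N$. Put $\epsilon=r/b$. Given $\ell$, set $m=(\ell+1)b$ and
\[
L=b(D_W+\epsilon A_W+\ell P)=mP+bN+rA_W.
\]
Since $L\leq mD_W+rA_W$, we have $H^0(L+B)\subset H^0(mP+C)$. But $L+B=mP+C+G$, so every member of $|L+B|$ is at least $G$. Thus $\Supp N\subset\Bs|L+B|\subset\mathbf{B}(L)$, which proves \eqref{fixed}.

Next we contract $N$. By Theorem \ref{bchm} (2), a minimal model program for $K_W+\Delta_W+\epsilon A_W$ over $T$ ends with a map $\varphi\colon W\dashrightarrow Y$. We mark push-forwards to $Y$ by a subscript. The divisor $D_Y+\epsilon A_Y$ is semiample over $T$, and $P_Y$ is the pull-back of $H$. So $D_Y+\epsilon A_Y+\ell P_Y$ is semiample for some integer $\ell\geq0$. As $\varphi$ is a map over $T$, it is $(D_W+\epsilon A_W+\ell P)$-non-positive. It therefore contracts every divisor in the stable base locus in \eqref{fixed}. Hence $N_Y=0$ and $D_Y=P_Y$.

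Put $t_0=\epsilon/(\ell+1)$. We have shown that $D_Y+tA_Y$ is semiample for $t=0$ and $t=t_0$, so it is semiample for all rational $t\in[0,t_0]$. On a common resolution, the pull-back of $D_W$ exceeds that of $D_Y$ by the pull-back of $N$. So $\varphi$ is non-positive for $D_W$ as well as for $D_W+\epsilon A_W$. By convexity it is $(D_W+tA_W)$-non-positive for all these $t$.

Finally we return to $X$. Let $X\dashrightarrow X'$ and $t_1<t_0$ be given by Lemma \ref{scaling}, and let $D'$ and $A'$ be the transforms of $D$ and $A$. For rational $t\in(t_1,t_0)$ and all $m\geq0$, we have equalities inside $\CC(X)$:
\begin{align*}
H^0(m(D'+tA'))&=H^0(m(D+tA))\\
&=H^0(m(D_W+tA_W))=H^0(m(D_Y+tA_Y)).
\end{align*}
The divisors $D'+tA'$ and $D_Y+tA_Y$ are semiample, so their pull-backs to a common resolution of $X'$ and $Y$ are equal. Both pull-backs are affine functions of $t$, so they are also equal at $t=0$. Hence $D'\sim_\QQ K_{X'}+\Delta'$ is semiample, and $X'$ is a good minimal model in the sense of Definition \ref{gmm}.
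\end{proof}

\subsection{Main results}

The next lemma is a special case of \cite[Theorem 2.12]{HX}. We deduce it from the criterion.

\begin{lem}\label{relative}
Let $(X,\Delta)$ be a $\QQ$-factorial klt pair and $f\colon X\to Z$ a fibration with $\nu((K_X+\Delta)|_F)=0$ for a general fiber $F$. Then there is a commutative diagram
\[
\xymatrix{X\ar@{-->}[r]\ar[d]_f & X'\ar[d]^g\\ Z & T\ar[l]_{\pi}}
\]
in which $X\dashrightarrow X'$ is a sequence of $(K_X+\Delta)$-flips and divisorial contractions, $g$ is a fibration, $\pi$ is birational, and $K_{X'}+\Delta'\sim_\QQ g^*L$ for a $\QQ$-Cartier divisor $L$ on $T$.
\end{lem}

\begin{proof}
Let $F$ be a very general fiber. Then $f$ is flat near $F$, and $(K_X+\Delta)|_F=K_F+\Delta_F$ with $(F,\Delta_F)$ klt. By Theorem \ref{nakayama} and generic base change, $f_*\OO_X(m(K_X+\Delta))\neq0$ for some divisible $m>0$. Fix a very ample divisor $H\geq0$ on $Z$. For a large integer $\ell>2\dim X$ we can then write
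\[
K_X+\Delta+\ell f^*H\sim_\QQ D\geq f^*H.
\]

We first check that $D$ has finite rank. The ring $R(D)$ contains the coordinate ring of the affine variety $Z\setminus\Supp H$, so $Q(D)\supset\CC(Z)$. For $A$ Cartier and $m$ divisible, the $\CC(Z)$-span of $H^0(mD+A)$ has dimension at most
\[
\rank f_*\OO_X(mD+A)\leq h^0\bigl(F,m(K_F+\Delta_F)+A|_F\bigr),
\]
by semicontinuity. The right side is bounded by Theorem \ref{nakayama}. These spans increase with $m$, so $M(D,A)$ spans a finite dimensional space over $\CC(Z)$. Thus $D$ has finite rank. The case $A=0$ shows that $Q(D)$ is algebraic over $\CC(Z)$. As $f$ is a fibration, $Q(D)=\CC(Z)$.

Choose $0\leq\Theta\sim_\QQ\ell f^*H$ with $(X,\Delta+\Theta)$ klt. Theorem \ref{criterion} gives a sequence of $(K_X+\Delta+\Theta)$-flips and divisorial contractions $X\dashrightarrow X'$ after which the transform $D'$ of $D$ is semiample.

A standard argument shows that each step is over $Z$. Suppose inductively that $f_i\colon X_i\to Z$ is a morphism. Since $f_i^*H$ is nef, the next extremal ray is $(K_{X_i}+\Delta_i)$-negative. By the cone theorem \cite[Theorem 3.7]{KM}, it contains a curve $C$ with $-(K_{X_i}+\Delta_i)\cdot C\leq2\dim X$. Then $\ell f_i^*H\cdot C<2\dim X$, which forces $f_i^*H\cdot C=0$. So this step is over $Z$, and it is also a $(K_{X_i}+\Delta_i)$-flip or divisorial contraction. We obtain a morphism $f'\colon X'\to Z$.

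Let $g\colon X'\to T$ be the fibration defined by the semiample divisor $D'+f'^*H$. Both summands are nef, so $f'$ contracts every curve contracted by $g$. Hence $f'=\pi\circ g$ for a morphism $\pi\colon T\to Z$, and
\[
K_{X'}+\Delta'\sim_\QQ(D'+f'^*H)-(\ell+1)f'^*H
\]
is pulled back from $T$. The divisor $D'+f'^*H$ is the pull-back of an effective ample divisor on $T$, and it has the same support as $D'$. Therefore
\[
\CC(T)=Q(D')=Q(D)=\CC(Z),
\]
and $\pi$ is birational.
\end{proof}

\begin{cor}\label{main result}
Under the hypotheses of Lemma \ref{relative}, there is a klt pair $(Z',\Delta_{Z'})$, with $Z'$ smooth and birational to $Z$, which has a good minimal model if and only if $(X,\Delta)$ has one. For all sufficiently divisible $m>0$ we have $H^0(m(K_X+\Delta))\cong H^0(m(K_{Z'}+\Delta_{Z'}))$.
\end{cor}

\begin{proof}
Take $g\colon X'\to T$ from Lemma \ref{relative}. By Theorem \ref{ambro}, there is a klt pair $(T,\Delta_T)$ with $K_{X'}+\Delta'\sim_\QQ g^*(K_T+\Delta_T)$. Let $(Z',\Delta_{Z'})$ be a log smooth model of $(T,\Delta_T)$. Divisible multiples of the four divisors
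\[
K_X+\Delta,\qquad K_{X'}+\Delta',\qquad K_T+\Delta_T,\qquad K_{Z'}+\Delta_{Z'}
\]
have isomorphic spaces of sections. By Lemma \ref{invariance} and Corollary \ref{easy}, if one of their classes has finite rank then all four do. Now apply Theorem \ref{criterion} to $(X,\Delta)$ and to $(Z',\Delta_{Z'})$.
\end{proof}

\medskip

\noindent\emph{Note on recent work.} The existence of good minimal models for all pseudo-effective pairs has recently been announced; see OpenAI, \emph{Log abundance in characteristic zero} (preprint, September 2026), and Z.~Hu, Y.~Ji and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing} (arXiv:2612.25116). We use neither. The second of these takes the results of \cite{GL} as an input, in its Theorem 2.4.

\end{document}
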